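\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf Diquark Bounds on the Proton and the Roper Resonance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3in

Abstract: The proton is treated as three quarks with a spin-independent
pair potential, and its exact levels are bounded by those of a diquark
with an effective mass. If $e_0,e_1$ are the two lowest even diquark
levels, the ground state and the Roper excitation obey
$E_0+E_R\ge(14e_0+4e_1)/3$, whatever the shape of the potential.
A companion inequality proves that the Roper lies above the first
negative-parity excitation for Coulomb attraction with linear or
harmonic confinement, in an explicit range of couplings. For light
quarks and the usual string tension this range is $\alpha_s\le1.49$.
Neither the hypercentral nor the quark-diquark approximation is made.
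Two-sided bounds on the energy, compressibility and Roper excitation
energy of the proton follow.

\vskip .2in
PACS: 12.39.Jh; 12.39.Pn; 14.20.Dh; 14.20.Gk; 03.65.Ge
\end{titlepage}

Diquarks offer a way of reducing a baryon to two-body problems [1].
Bhattacharya et al.\ [2] gave the diquark an effective mass and used one
trial function to estimate a proton energy of 1.927 GeV, a
compressibility of 1.61 GeV and a Roper excitation energy of 288 MeV.
Such estimates have no control of the error. The oscillator Hamiltonian
of [2], with strength $a=0.06$ GeV$^3$ and reduced mass $M_R=0.155$ GeV,
has the exact radial excitation energy $2\sqrt{2a/M_R}=1.76$ GeV.

How low the Roper can lie in a three-quark model is an old question,
because the observed state is below the negative-parity resonances.
Numerical solutions with plausible potentials give the opposite order.
The accepted explanation, reviewed recently by Richard [3], is due to
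H{\o}gaasen and Richard [4]. It replaces the potential by its
hypercentral average and applies a two-body ordering theorem [5], so it
does not concern the exact levels. For convex potentials one can avoid
this approximation: the ground state is log-concave [6], and the lowest
excitation of an even log-concave measure can be taken odd [7].
The attractive Coulomb term of one-gluon exchange, however, is not convex.

A proof for realistic potentials requires an accurate lower bound on an
excited level. For the ground state such a bound was given by Hall and
Post [8]. Its extension to excited states, or to the sum of the first
energies, is raised as a problem in [9], and excited states are again
listed as needing study in [10]. Two earlier approaches are reviewed in
[10]. Hall's bound is explicit but gives up a quarter of the kinetic
energy, and Hill's requires solving coupled integral equations.
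Closest to the present work, Van Neck et al.\ [11] improved the
ground-state bound through the largest eigenvalue of an exchange kernel,
computed numerically for each potential. It is suggested in [10] that
their method should extend to excitations.

Here we prove an inequality for the spectrum of that kernel which holds
for every radial diquark wave function. It gives closed bounds on the
Roper energy for any pair potential. We use them to prove the level order
in the exact three-quark problem with a Coulomb term, and then to bound
the three proton properties considered in [2].

We take $\hbar=1$ and three quarks of mass $m$. With the centre of mass
removed, the Hamiltonian is exactly a sum of diquark Hamiltonians [8]:
\begin{equation}
H=h_{12}+h_{23}+h_{31},\qquad h=k\,{\bf p}^2+v(r),\qquad k=\frac{2}{3m}.
\label{H}
\end{equation}
Here ${\bf r},{\bf p}$ are the relative position and momentum of a pair.
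Each quark of the diquark thus has the effective mass $3m/2$.
We assume that $v$ is locally integrable, that its negative part is
infinitesimally form-bounded by ${\bf p}^2$, and that $h$ has an isolated
ground level $e_0$. Its normalized wave function $\phi$ is real and
radial. Let $e_1$ be the bottom of the spectrum of $h$ on even functions
orthogonal to $\phi$, and put $\delta=e_1-e_0$.

Let $E_0\le E_1\le\dots$ be the min-max levels of $H$ on
permutation-symmetric states with $L=0$. The Roper level $[56',0^+]$ is
$E_R=E_1$. The lowest mixed-symmetry level with $L^P=1^-$, the
$[70,1^-]$, is denoted by $E_-$. Finally let $A=(G,hG)$, where
$G\propto e^{-r^2/2b^2}$ is a normalized Gaussian of any width.

Our first result is that {\em for every such potential}
\begin{align}
E_0+E_R&\ \ge\ \frac{14e_0+4e_1}{3},\label{sum}\\
E_R&\ \ge\ \frac{41e_0+13e_1}{9}-3A.\label{roper}
\end{align}
The proof occupies Eqs.\ (\ref{C})--(\ref{mu0}).

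We begin with the reduction to an exchange kernel, as in [11].
In the Jacobi coordinates ${\bf x}={\bf r}_1-{\bf r}_2$ and
${\bf y}=({\bf r}_1+{\bf r}_2-2{\bf r}_3)/\sqrt3$, a cyclic permutation
$C$ of the quarks is the rotation
\begin{equation}
{\bf x}'=-\tfrac12{\bf x}+\tfrac{\sqrt3}{2}{\bf y},\qquad
{\bf y}'=-\tfrac{\sqrt3}{2}{\bf x}-\tfrac12{\bf y}.
\label{C}
\end{equation}
For radial $\chi$ define the isometry $J\chi=\phi(x)\chi(y)$, and put
$K=J^\dagger CJ$. The transposition ${\bf x}\to-{\bf x}$ fixes $J\chi$
and conjugates $C$ into $C^{-1}$. Hence $K$ is self-adjoint, and the
projector $S=(1+C+C^{-1})/3$ satisfies $J^\dagger SJ=(1+2K)/3$.
We show below that $K$ is Hilbert--Schmidt. Let $\mu_0\ge\mu_1\ge\dots$
be its positive eigenvalues, completed by zeros if necessary.

A symmetric $L=0$ state $\Psi$ is even in ${\bf x}$, and
$\int\phi\Psi\,d^3x$ is radial in ${\bf y}$. Therefore
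\[
(\Psi,H\Psi)=3(\Psi,h_{12}\Psi)\ \ge\
3e_1\|\Psi\|^2-3\delta\,(\Psi,SJJ^\dagger S\Psi).
\]
The operators $SJJ^\dagger S$ and $J^\dagger SJ$ have the same nonzero
spectrum, with multiplicities. The min-max principle then gives
\begin{equation}
E_j\ \ge\ 3e_0+2\delta\,(1-\mu_j),\qquad j=0,1,\dots
\label{minmax}
\end{equation}

The main step is to bound the $\mu_j$ without knowing $\phi$.
Let $u(r)=\sqrt{4\pi}\,r\phi(r)$, extended to the line as an odd function.
Solving (\ref{C}) for ${\bf x}$ and ${\bf x}'$ gives
\[
x=\frac{|{\bf y}+2{\bf y}'|}{\sqrt3},\qquad
x'=\frac{|2{\bf y}+{\bf y}'|}{\sqrt3},\qquad
x^2-x'^2=y'^2-y^2\equiv D,
\]
with $d^3x=(2/\sqrt3)^3d^3y'$. Let $c$ be the cosine of the angle between
${\bf y}$ and ${\bf y}'$, so that $yy'\,dc=\frac32x\,dx$. On reduced
radial functions $K$ has the symmetric kernel
\[
K(y,y')=2\pi yy'\Big(\frac{2}{\sqrt3}\Big)^3\int_{-1}^1\phi(x)\phi(x')\,dc
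=\frac{2}{\sqrt3}\int u(x)u(x')\,\frac{dx}{x'}.
\]
For $y'>y$ write $(y',y)=\sqrt D(\cosh\eta,\sinh\eta)$ and
$(x,x')=\sqrt D(\cosh\zeta,\sinh\zeta)$. Then $dx/x'=d\zeta$ and
$dy\,dy'=\frac12dD\,d\eta$. The limits of $x$ are
$(2y'\pm y)/\sqrt3=\sqrt D\cosh(\eta\pm\tau_0)$, where
$\tanh\tau_0=\frac12$. The function
$F_D(\zeta)=u(\sqrt D\cosh\zeta)\,u(\sqrt D\sinh\zeta)$ is odd, so the
lower limit $|\eta-\tau_0|$ of $\zeta$ may be replaced by $\eta-\tau_0$:
\[
K(y,y')=\frac{2}{\sqrt3}\int_{-\tau_0}^{\tau_0}F_D(\eta+\tau)\,d\tau .
\]
Since also $u(y)u(y')=F_D(\eta)$, we obtain
\begin{equation}
(\phi,K\phi)=\frac1{\sqrt3}\int_{-\tau_0}^{\tau_0}I(\tau)\,d\tau,\qquad
{\rm tr}\,K^2=\frac23\int_{-2\tau_0}^{2\tau_0}(2\tau_0-|\tau|)\,I(\tau)\,d\tau,
\label{two}
\end{equation}
with the same function in both,
\[
I(\tau)=\int_0^\infty\! dD\int_{-\infty}^\infty\! d\eta\,
F_D(\eta)F_D(\eta+\tau)
=\frac12\int_{\mathbb R^2}u(\xi_1)u(\xi_2)u(\xi_1')u(\xi_2')\,d\xi_1d\xi_2 .
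\]
Here $\xi_1'=\xi_1\cosh\tau+\xi_2\sinh\tau$ and
$\xi_2'=\xi_1\sinh\tau+\xi_2\cosh\tau$. The last equality holds because
the four wedges bounded by $\xi_1=\pm\xi_2$ contribute equally.

This hyperbolic rotation becomes an ordinary one when the variables are
paired differently. Put $\sin\theta=\tanh\tau$ with $|\theta|<\pi/2$,
so that $d\tau=d\theta/\cos\theta$. Then
\[
\xi_1'=\xi_1\cos\theta+\xi_2'\sin\theta,\qquad
\xi_2=-\xi_1\sin\theta+\xi_2'\cos\theta,
\]
and $d\xi_1d\xi_2=\cos\theta\,d\xi_1d\xi_2'$. Thus $I$ is
$\frac12\cos\theta$ times the overlap in the plane of $u\otimes u$ with
its rotation through $\theta$. As $\|u\otimes u\|^2=4$, the Schwarz
inequality applied to $|u|$ shows that the integrals (\ref{two}) converge
absolutely. In particular $K$ is Hilbert--Schmidt.

The function $u\otimes u$ is odd in each variable and symmetric under
their exchange. Its Fourier series in the polar angle $\varphi$ therefore
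contains only $\sin n\varphi$ with $n=2,6,10,\dots$. By Parseval's formula,
\[
I(\tau)=2\cos\theta\sum_{n=2,6,10,\dots}c_n\cos n\theta,\qquad
c_n\ge0,\qquad \sum c_n=1 .
\]
The value $\tau=\tau_0$ corresponds to $\theta=\pi/6$, and $\tau=2\tau_0$
to the angle $\theta_0$ with $\cos\theta_0=3/5$. Inserting the series in
(\ref{two}), and integrating by parts in the second formula, we find
\begin{align}
(\phi,K\phi)&=\sum c_nf_n,& f_n&=\frac{4}{\sqrt3\,n}\sin\frac{n\pi}{6},\\
{\rm tr}\,K^2&=\sum c_ng_n,&
g_n&=\frac{8}{3n}\int_0^{\theta_0}\frac{\sin n\theta}{\cos\theta}\,d\theta .
\end{align}
The $f_n$ are the known $s$-wave recoupling coefficients [12].
Writing a quadratic trace as a mean value in two copies of the state is
a device also used for bosonic channels [13].

We claim that $g_n\le\frac4{15}+\frac45f_n$ for all these $n$.
For $n=2$ there is equality, since $f_2=1$ and $g_2=16/15$.
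On $[0,\theta_0]$ the factor $1/\cos\theta$ is positive and increases to
$5/3$, so the second mean value theorem gives $g_n\le80/(9n^2)$.
For $n=6$ we have $f_6=0$ and $g_6\le20/81<4/15$.
For $n\ge10$ we have $f_n\ge-2/n\ge-1/5$ and
$g_n\le4/45<4/15-4/25$. The claim follows, and with it
\[
\sum_j\mu_j^2\ \le\ {\rm tr}\,K^2\ \le\ \frac4{15}+\frac45(\phi,K\phi)
\ \le\ \frac4{15}+\frac45\mu_0 .
\]
Hence, for every normalized real radial $\phi$,
\begin{equation}
\Big(\mu_0-\frac25\Big)^2+\sum_{j\ge1}\mu_j^2\ \le\ \frac{32}{75}.
\label{sphere}
\end{equation}
The constant is optimal. For $\phi=G$, applying (\ref{C}) to the
oscillator creation operators shows that the corresponding kernel $K_G$
multiplies the radial state with $2j$ quanta by $(-\frac12)^{2j}$.
Thus $\mu_j=4^{-j}$, which gives equality in (\ref{sphere}).

The Schwarz inequality and (\ref{sphere}) imply
\begin{equation}
\mu_0+\mu_1\le\frac25+\sqrt{\frac{64}{75}}<\frac43,\qquad
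\frac32\mu_0+\mu_1\le\frac35+\sqrt{\frac{104}{75}}<\frac{16}{9}.
\label{lin}
\end{equation}
The first of these and (\ref{minmax}) prove (\ref{sum}).
To use the second we need a lower bound on $\mu_0$.
Exchanging ${\bf x}$ and ${\bf y}$ turns $C$ into $C^{-1}$, so
$(G,KG)=(\phi,K_G\phi)$. As $K_G\ge0$ and $K_GG=G$,
\begin{equation}
\mu_0\ \ge\ (\phi,K_G\phi)\ \ge\ (\phi,G)^2\ \ge\ 1-\frac{A-e_0}{\delta}.
\label{mu0}
\end{equation}
The last step is Eckart's inequality $A\ge e_1-\delta(\phi,G)^2$ [14].
Therefore $\mu_1\le\frac5{18}+\frac32(A-e_0)/\delta$, and (\ref{minmax})
proves (\ref{roper}).

Two solvable diquarks show the accuracy of these bounds.
For $h={\bf p}^2+r^2$ one has $E_0=9$ and $E_R=15$, while (\ref{sum})
gives $E_0+E_R\ge23.33$ and (\ref{roper}) gives $E_R\ge14.77$.
Hall's bound is at best $\frac32$ times the sum of the first two $s$
levels of $\frac34k{\bf p}^2+v$, which here is 12.99.
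For $h={\bf p}^2+r$ the levels are given by the Airy zeros,
$e_0=a_1=2.338107$ and $e_1=a_2=4.087949$, and the best Gaussian has
$A=3(3/2\pi)^{1/3}$. Then (\ref{roper}) gives $E_R\ge9.52$, against 8.76
from Hall's bound.

We now turn to the level order. Our second result is the following.
{\em Let $v=-\kappa/r+\sigma r+ar^2$, where $\kappa,\sigma,a\ge0$ and
$\sigma,a$ are not both zero. If}
\begin{equation}
m^3\kappa^4\ \le\ \frac{64}{45}\,m\kappa\sigma+\frac{128}{27}\,a,
\label{cond}
\end{equation}
{\em then the exact three-quark levels satisfy}
\begin{equation}
E_R>E_- .
\label{order}
\end{equation}
For one-gluon exchange $\kappa=2\alpha_s/3$. With $\sigma=0.09$ GeV$^2$,
half the usual meson string tension, (\ref{cond}) holds for
$\alpha_s\le1.49$ at $m=0.36$ GeV, for $\alpha_s\le0.57$ at $m=1.5$ GeV,
and for $\alpha_s\le0.25$ at $m=5$ GeV.

To prove (\ref{order}) we reduce the whole family to four potentials.
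Measure lengths in a unit $\ell$, to be chosen below, and energies in the
unit $k/\ell^2$. Then
\[
h={\bf p}^2+sr+qr^2-\frac zr,\qquad
s=\frac{\sigma\ell^3}{k},\quad q=\frac{a\ell^4}{k},\quad
z=\frac{\kappa\ell}{k}.
\]
With $\rho^2=x^2+y^2$, the third Cartesian components of
${\bf x}\,e^{-\rho^2/2b^2}$ and ${\bf y}\,e^{-\rho^2/2b^2}$ span a
mixed-symmetry doublet with $L^P=1^-$. Averaging (\ref{H}) over the
doublet gives $E_-\le3B$, where $B$ is the mean of the expectation values
of $h$ in the $1S$ and $1P$ oscillator states. We fix $b=3/4$ in $A$ and
$b=6/7$ in $B$. Gaussian integration gives
\begin{equation}
A=\frac83+\frac{3s}{2\sqrt\pi}+\frac{27q}{32}-\frac{8z}{3\sqrt\pi},\qquad
B=\frac{49}{18}+\frac{2s}{\sqrt\pi}+\frac{72q}{49}-\frac{35z}{18\sqrt\pi}.
\label{AB}
\end{equation}

Suppose that $h\ge\epsilon_0$ on all $s$-wave functions, and that
$h\ge\epsilon_1$ on those vanishing at $r=1$. Then $e_0\ge\epsilon_0$.
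The second $s$ level is at least $\epsilon_1$, because the constraint has
codimension one. When $v'/r$ is nonincreasing, as it is here, the second
$s$ level does not exceed the first $d$ level [5]. Hence
$e_1\ge\epsilon_1$, and (\ref{roper}) yields
\begin{equation}
E_R-E_-\ \ge\ M\equiv\frac{41\epsilon_0+13\epsilon_1}{9}-3A-3B .
\label{M}
\end{equation}
For a convex combination of operators $h$, the same combination of their
values of $\epsilon_0$, $\epsilon_1$, $A$, $B$, and hence of $M$, is
admissible. We use four operators, with $A,B$ rounded up and $M$ rounded
down:
\begin{center}
\begin{tabular}{c|ccc|cc|cc|c}
row&$s$&$q$&$z$&$\epsilon_0$&$\epsilon_1$&$A$&$B$&$M$\\ \hline
1&5.36&0&0&7.159&12.517&7.203&8.771&2.77\\
2&2.5&0&2&1.58&5.75&1.774&3.350&0.13\\
3&0&2.25&0&4.5&10.5&4.566&6.029&3.88\\
4&0&1&2&0.2375&5&0.502&1.998&0.80
\end{tabular}
\end{center}

The entries $\epsilon_0,\epsilon_1$ follow from Barta's inequality [15].
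If a reduced radial function $U$ has no zero in an open interval and $f$
has compact support there, then
\[
(f,hf)=\int U^2\,[(f/U)']^2\,dr+\int\frac{hU}{U}\,f^2\,dr
\ \ge\ \inf\frac{hU}{U}\ \|f\|^2 .
\]
By density this extends to functions vanishing at the ends of the
interval. We apply it on $(0,\infty)$ for $\epsilon_0$, and separately on
$(0,1)$ and $(1,\infty)$ for $\epsilon_1$.

In row 3 we take the first two exact $s$-wave eigenfunctions, of which the
second has its node at $r=1$. In row 1 we take
$U={\rm Ai}(\gamma r-a_i)$, $i=1,2$, with $\gamma=a_2-a_1$.
The second again has its node at $r=1$. Since $\gamma^3<5.36$, we have
$hU/U\ge\gamma^2a_i$, which gives the entries.

In rows 2 and 4 we take $U_0=r\exp(-\int_0^rw_0)$ and
$U_1=r(1-r)\exp(-\int_0^rw_1)$. For $z=2$,
\begin{align*}
hU_0/U_0&=sr+qr^2-w_0^2+w_0'+\frac{2(w_0-1)}{r},\\
hU_1/U_1&=sr+qr^2-w_1^2+w_1'+\frac{2w_1}{r}+\frac{2(w_1-1)}{r-1}.
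\end{align*}
In row 4 the choices $w_0=1+0.6r$ and $w_1=r$ give
$0.2375+0.64(r-\frac{15}{16})^2$ and $5$ respectively.
In row 2 the choices $w_0=1+4.3r/(r+5)$ and $w_1=5r/(r+4)$ give exactly
\begin{align*}
hU_0/U_0&=1.58+\frac{r\,(2.5r^2-4.67r+2.3)}{(r+5)^2},\\
hU_1/U_1&=5.75+\frac{r\,(2.5r^2-10.75r+12)}{(r+4)^2}.
\end{align*}
Both quadratics are positive, since $4.67^2<23$ and $10.75^2<120$.
This establishes the table.

It remains to choose $\ell$. Put $t=z/2$ and consider
\begin{equation}
\Phi(\ell)=\frac{s}{5.36-2.86\,t}+\frac{q}{2.25-1.25\,t}.
\label{Phi}
\end{equation}
This vanishes at $\ell=0$. At $\ell=2k/\kappa$, where $t=1$, it equals
$64\sigma/(45m^2\kappa^3)+128a/(27m^3\kappa^4)$, which is at least 1 by
(\ref{cond}). If $\kappa=0$ it grows without bound. In either case there
is an $\ell$ with $\Phi(\ell)=1$ and $0\le t\le1$. Let $\nu$ be the first
term of (\ref{Phi}) at that point. Then $h$ is the convex combination of
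rows 1--4 with weights $\nu(1-t)$, $\nu t$, $(1-\nu)(1-t)$, $(1-\nu)t$.
By (\ref{M}), $E_R-E_-\ge0.13\,k/\ell^2$ in the original units, which
proves (\ref{order}).

To bound the energy of the proton we take $m=0.36$ GeV and
$\alpha_s=0.59$ as in [2], with linear confinement,
$\sigma=0.09$ GeV$^2$ and $a=0$. The equation $\Phi=1$ gives
$\ell=4.3625$ GeV$^{-1}$, $t=0.4633$, $s=4.0350$ and $z=0.9266$.
The energy unit is 97.305 MeV. We have $3e_0\le E_0\le3A$, the upper
bound coming from the trial state $G(x)G(y)$. Interpolation between
rows 1 and 2 gives, in this unit,
\begin{equation}
13.722\le E_0\le14.064,\qquad E_-\le18.779,\qquad E_R\ge20.326 .
\label{num}
\end{equation}
Thus $1.33<E_0<1.37$ GeV, apart from rest masses and any constant in the
potential.

For the compressibility we use the scaling definition of [2], applied to
the exact ground state. Let $T,V_L,V_C$ be its kinetic, linear and Coulomb
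energies. After a dilation by $\lambda$ its energy is
$E(\lambda)=T/\lambda^2+V_L\lambda+V_C/\lambda$, and $K_N=\frac13E''(1)$.
Put $e=E_0/3$ and $X=\langle1/r_{12}\rangle$, so that $V_C=-3zX$.
The virial theorem $E'(1)=0$ gives
\[
T=e+2zX,\qquad 3s\langle r_{12}\rangle=2e+zX,\qquad K_N=2e+2zX .
\]
The Schwarz inequality $X\langle r_{12}\rangle\ge1$ and the Coulomb
uncertainty relation $X^2\le\langle{\bf p}^2\rangle=T/3$ become
\[
X(2e+zX)\ge3s,\qquad 3X^2\le e+2zX .
\]
With $4.574\le e\le4.688$ they imply $1.158\le X\le1.597$, and so
$11.29\le K_N\le12.34$. In physical units,
\begin{equation}
1.09\ {\rm GeV}<K_N<1.21\ {\rm GeV}.
\end{equation}
This is compatible with the value $1.4\pm0.3$ GeV extracted by
Morsch et al.\ [16].

For the Roper excitation energy we also need an upper bound on $E_R$.
Take the orthogonal symmetric states $e^{-\rho^2/2b^2}$ and
$(3-\rho^2/b^2)e^{-\rho^2/2b^2}$, with $b=6/7$. After normalization the
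matrix of $H/3$ has the diagonal elements
\[
\frac{3}{2b^2}+\frac{2(sb-z/b)}{\sqrt\pi}=4.7244,\qquad
\frac{5}{2b^2}+\frac{15sb-11z/b}{6\sqrt\pi}=7.1628,
\]
and the off-diagonal element
$[3/(2b^2)-(sb+z/b)/\sqrt\pi]/\sqrt3=-0.2999$. Its larger eigenvalue is
below 7.2, so $E_R<21.6$. Together with (\ref{num}) this gives
\begin{equation}
600\ {\rm MeV}<E_R-E_0<770\ {\rm MeV},\qquad E_R-E_->150\ {\rm MeV}.
\end{equation}
The observed excitation energy of about 500 MeV and the observed level
order are both excluded for this Hamiltonian.

In summary, a diquark with an effective mass controls the radial
excitation of the proton as well as its ground state. The sharp
inequality (\ref{sphere}) gives the bounds (\ref{sum}) and (\ref{roper})
for any pair potential, and these prove the level order (\ref{order})
for the exact three-quark problem under the condition (\ref{cond}).
In this range no clustering of the quarks into a diquark can bring the
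Roper below the negative-parity level. The results assume equal masses,
nonrelativistic kinematics and spin-independent pair forces.
We have not proved the order for Coulomb couplings beyond (\ref{cond}),
nor for every pair potential with positive Laplacian, as the hypercentral
approximation suggests. Those cases remain open.

\newpage
\noindent{\bf REFERENCES}

\noindent [1] M. Anselmino et al., Rev. Mod. Phys. {\bf 65} (1993) 1199.

\noindent [2] A. Bhattacharya, S. N. Banerjee, B. Chakrabarti and
S. Banerjee, arXiv:hep-ph/0604221.

\noindent [3] J.-M. Richard, arXiv:2506.07764; arXiv:2612.37384, Sec.\ 3.4.

\noindent [4] H. H{\o}gaasen and J.-M. Richard, Phys. Lett. {\bf B124}
(1983) 520.

\noindent [5] B. Baumgartner, H. Grosse and A. Martin, Nucl. Phys.
{\bf B254} (1985) 528; H. Grosse and A. Martin, {\em Particle Physics and
the Schr\"odinger Equation}, Cambridge University Press (1997).

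\noindent [6] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}
(1976) 366.

\noindent [7] F. Barthe and B. Klartag, arXiv:1907.01823.

\noindent [8] R. L. Hall and H. R. Post, Proc. Phys. Soc. {\bf 90} (1967) 381.

\noindent [9] J.-M. Richard, Phys. Rep. {\bf 212} (1992) 1, Sec.\ 9.8.

\noindent [10] J.-M. Richard, A. Valcarce and J. Vijande,
arXiv:1910.08295, Secs.\ 3.4 and 9.1.

\noindent [11] D. Van Neck, Y. Dewulf and M. Waroquier, Phys. Rev.
{\bf A63} (2001) 062107.

\noindent [12] J. Raynal and J. Revai, Nuovo Cim. {\bf A68} (1970) 612.

\noindent [13] V. Giovannetti et al., Phys. Rev. {\bf A70} (2004) 022328.

\noindent [14] C. Eckart, Phys. Rev. {\bf 36} (1930) 878.

\noindent [15] J. Barta, C. R. Acad. Sci. Paris {\bf 204} (1937) 472.

\noindent [16] H. P. Morsch et al., Phys. Rev. Lett. {\bf 69} (1992) 1336;
Z. Phys. {\bf A350} (1994) 61.

\end{document}
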